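\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Riem}{\mathcal R}
\newcommand{\scal}{\mathrm R}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\dd}{\mathrm d}

\title[Positive spectral scalar curvature: a short proof]
{The homotopy type of spaces of metrics with positive spectral
scalar curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed connected manifold $M$ of dimension $n\ge2$ and $\gamma>0$, let
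$\Riem^\gamma(M)$ consist of the metrics with $-\gamma\Delta_g+\scal_g>0$.
Antonelli, Frenck and Hanke showed that this space is homotopy equivalent to
the space of metrics of positive scalar curvature if $(n-2)\gamma\le4(n-1)$,
and contractible otherwise.

We give a short elementary proof. In the first range, the condition is convex
in each conformal class. In the second, we write down a contraction: it is the
straight-line homotopy multiplied by a rapidly oscillating conformal factor
close to $1$.

The same contraction works equivariantly and on manifolds with boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Throughout, $M$ is a compact connected smooth manifold of dimension
$n\ge2$, not necessarily orientable. Its boundary is empty, except in
Theorem~\ref{B} and Section~\ref{sec:B}. We write $\Riem(M)$ for the space of
smooth metrics on $M$ with the (metrizable) $C^\infty$-topology, $\scal_g$ for
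the scalar curvature, and $\Delta_g=\operatorname{div}_g\nabla_g$. Given
$\gamma\ge0$, put
\[
 E_g(v)\coloneqq\int_M\bigl(\gamma|\dd v|_g^2+\scal_gv^2\bigr)\dvol_g,
 \qquad
 \lambda_1(g)\coloneqq\inf_{0\not\equiv v\in C^\infty(M)}
 \frac{E_g(v)}{\int_Mv^2\dvol_g},
\]
and
\[
 \Riem^\gamma(M)\coloneqq\{g\in\Riem(M)\mid\lambda_1(g)>0\}.
\]
These spaces grow with $\gamma$, starting from the space $\Riem^0(M)$ of metrics
of positive scalar curvature (PSC). For $\gamma>0$ the infimum is attained by a
smooth positive eigenfunction of $-\gamma\Delta_g+\scal_g$, with Neumann
condition if there is a boundary. Thus, for $\gamma>0$,
\begin{equation}\label{eq:criterion}
 g\in\Riem^\gamma(M)\iff E_g(v)>0\ \text{ for all }0\not\equiv v\in C^\infty(M).
\end{equation}

The value $\gamma=2$ arises from stable minimal hypersurfaces \cite{LM}, and
$\gamma=4$ from Ricci flow \cite{Per}. For $n\ge3$, the value
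$\gamma_n\coloneqq\frac{4(n-1)}{n-2}$ gives the conformal Laplacian. The purpose
of this paper is to give a short proof of the following theorem of Antonelli,
Frenck and Hanke \cite[Theorem~A]{AFH}.

\begin{bigthm}\label{A}
Let $M^n$ be closed and connected, $n\ge2$, and let $\gamma>0$.
\begin{enumerate}
\item[\rm(1)] Suppose that $n=2$, or that $n\ge3$ and $\gamma\le\gamma_n$. Then
the inclusion $\Riem^0(M)\hookrightarrow\Riem^\gamma(M)$ is a homotopy
equivalence.
\item[\rm(2)] Suppose that $n\ge3$ and $\gamma>\gamma_n$. Then
$\Riem^\gamma(M)$ is contractible, and in particular nonempty.
\end{enumerate}
\end{bigthm}

As observed in \cite{AFH}, the nonemptiness in (2) settles a conjecture of
Gromov \cite[Section~6.1.2, Conjecture~3]{Gro}. We next describe earlier
results and the ideas that we borrow.

\begin{remark}\leavevmode
\begin{enumerate}
\item[a)] The case $\gamma=\gamma_n$ of (1) is due to Botvinnik--Rosenberg
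\cite[Theorem~3.4]{BR}; see also \cite[Section~7]{AB}. Li--Mantoulidis
\cite{LM} obtained earlier results in dimension three.
\item[b)] Our proof of (1) extends a familiar convexity argument. The PSC
metrics in a conformal class form a convex set, a fact used for instance in
\cite{AB,FK}, and Mantoulidis--Schoen \cite{MS} use linear paths of conformal
exponents in $\Riem^2(\mathbb S^2)$. The passage to a PSC metric by a power of
the first eigenfunction is the one in \cite[Section~2]{AFH}; it is classical
for $\gamma=\gamma_n$ \cite{KW}.
\item[c)] For (2), we take from \cite{AFH} the insight that, above $\gamma_n$,
a conformal factor $e^{2\varphi}$ contributes a positive multiple of
$|\dd\varphi|^2$. Our identity \eqref{eq:square} is a quadratic-form version of
their pointwise identity. They exploit it through a pointwise inequality, which
forces them to control the critical points of families of functions. This is
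done with Bertelson's foliated genericity theorem \cite{Ber} and a parametrized
deformation of the metrics near those points. A theorem of Palais \cite{Pal}
then turns weak contractibility into contractibility. We need none of these
three steps, nor the continuous dependence of eigenfunctions on the metric.
\item[d)] Perturbations of small amplitude and high frequency go back to Nash
\cite{Nash}; see \cite{ART} for a use in prescribing scalar curvature. No
result of that theory is needed here.
\end{enumerate}
\end{remark}

Our proof also yields the existence theorem of \cite[Section~4]{AFH} for group
actions and boundaries, and strengthens it to contractibility. We use the
second fundamental form $\mathrm{II}_g(X,Y)=g(\nabla_X\nu,Y)$, with $\nu$ the
outward unit normal.

\begin{bigthm}\label{B}
Let $n\ge3$ and $\gamma>\gamma_n$. Let a compact Lie group $\Gamma$ act
smoothly on a compact connected manifold $M^n$, nontransitively if
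$\partial M=\varnothing$. Given an invariant metric $h$, let $\mathcal K$ be the
set of invariant metrics having the same $1$-jet as $h$ at every point of
$\partial M$. Then $\mathcal K\cap\Riem^\gamma(M)$ is contractible, and it
contains metrics conformal to $h$ and arbitrarily $C^0$-close to $h$.

In particular, for every invariant metric $q$ and invariant symmetric
$(0,2)$-tensor $k$ on $\partial M$, some invariant $g\in\Riem^\gamma(M)$
satisfies $g|_{T\partial M}=q$ and $\mathrm{II}_g=k$.
\end{bigthm}

\subsection{Strategy of the proof}
We work with the quadratic form $E_g$ and its behavior under a conformal change
$e^{2\varphi}g$, computed in Lemma~\ref{lem:conformal}. In case (1) the
transformed form is concave in $\varphi$. Hence conformal changes to PSC metrics
can be patched by a partition of unity and reached along straight lines in
$\varphi$.

In case (2), completing a square shows that the conformal change multiplies the
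measure by a power of $e^\varphi$ and adds $c|\dd\varphi|^2$ to the potential,
where $c>0$. So a uniformly small $\varphi$ cannot destroy positivity, whatever
its derivatives are, and it creates positivity if $|\dd\varphi|$ is large on
most of $M$. For a fixed Morse function $f$ and large $s$, the function
$\psi_s=s^{-1/2}\sin(sf)$ has both properties. The contraction to a point
$g_0\in\Riem^\gamma(M)$ is
\[
 (g,t)\longmapsto e^{2t(1-t)\psi_s}\bigl((1-t)g+tg_0\bigr),
\]
where the frequency $s$ is a sufficiently large continuous function of $g$.

Besides the first eigenfunction, the proof of Theorem~\ref{A} uses only the
conformal change formula for scalar curvature, partitions of unity, the
existence of one Morse function, and Rellich's theorem that
$H^1(M)\hookrightarrow L^2(M)$ is compact.

\section{Proof of Theorem \ref{A}(1)}\label{sec:A1}

We begin with two lemmas that serve both parts of the theorem. For any
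$\gamma>0$, set
\[
 \kappa\coloneqq(n-2)\gamma-4(n-1),\qquad
 c\coloneqq\frac{(n-1)\kappa}{\gamma}=(n-1)(n-2)-\frac{4(n-1)^2}{\gamma}.
\]
Case (1) of Theorem~\ref{A} is $\kappa\le0$, and case (2) is $\kappa>0$. We use
the standard formula
\begin{equation}\label{eq:scal}
 e^{2\varphi}\scal_{e^{2\varphi}g}
 =\scal_g-2(n-1)\Delta_g\varphi-(n-1)(n-2)|\dd\varphi|_g^2.
\end{equation}

\begin{lemma}\label{lem:conformal}
For all $g\in\Riem(M)$ and $\varphi,w\in C^\infty(M)$,
\begin{equation}\label{eq:form}
 E_{e^{2\varphi}g}\bigl(e^{-\frac{n-2}2\varphi}w\bigr)
 =E_g(w)+\kappa\int_M\Bigl(\frac{n-2}4\,w^2|\dd\varphi|_g^2
 -w\langle\dd w,\dd\varphi\rangle_g\Bigr)\dvol_g.
\end{equation}
\end{lemma}

\begin{proof}
The conformal change multiplies the volume measure by $e^{n\varphi}$ and squared
norms of covectors by $e^{-2\varphi}$. So the left side equals
\[
 \int_M\Bigl(\gamma\bigl|\dd w-\tfrac{n-2}2\,w\,\dd\varphi\bigr|_g^2
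 +e^{2\varphi}\scal_{e^{2\varphi}g}\,w^2\Bigr)\dvol_g.
\]
Expand the square, insert \eqref{eq:scal}, and use
$-\int w^2\Delta_g\varphi=2\int w\langle\dd w,\dd\varphi\rangle_g$.
\end{proof}

The second lemma is a standard selection argument; compare \cite{Bro}.

\begin{lemma}\label{lem:select}
Let $X$ be a metrizable space and let $C(x)$, $x\in X$, be convex subsets of a
topological vector space $V$. Suppose that each point of $X$ has a neighborhood
$U$ with $\bigcap_{x\in U}C(x)\ne\varnothing$. Then there is a continuous map
$\sigma\colon X\to V$ with $\sigma(x)\in C(x)$ for all $x$.
\end{lemma}

\begin{proof}
Choose an open cover $(U_i)$ of $X$, vectors $v_i\in\bigcap_{x\in U_i}C(x)$, and
a locally finite partition of unity $(\chi_i)$ subordinate to $(U_i)$. Put
$\sigma=\sum_i\chi_iv_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
Here $\kappa\le0$ and $c\le0$. For $g\in\Riem^\gamma(M)$ consider the subsets
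\[
 C^0(g)\coloneqq\{\varphi\mid e^{2\varphi}g\in\Riem^0(M)\}
 \ \subset\
 C^\gamma(g)\coloneqq\{\varphi\mid e^{2\varphi}g\in\Riem^\gamma(M)\}
\]
of $C^\infty(M)$. The right side of \eqref{eq:scal} is concave in $\varphi$ at
each point, so $C^0(g)$ is convex. The right side of \eqref{eq:form} is concave
in $\varphi$ for each $w$, so $C^\gamma(g)$ is convex by \eqref{eq:criterion}.

Let $u>0$ be a first eigenfunction for $g$, and let
$\varphi=\frac{\gamma}{2(n-1)}\log u$. Then \eqref{eq:scal} becomes
\[
 e^{2\varphi}\scal_{e^{2\varphi}g}
 =\scal_g-\gamma\frac{\Delta_gu}{u}-c|\dd\varphi|_g^2
 \ge\lambda_1(g)>0.
\]
Since PSC is an open condition, this same $\varphi$ lies in $C^0(g')$ for all
$g'$ near $g$. Lemma~\ref{lem:select} therefore gives a continuous map
$g\mapsto\varphi_g\in C^0(g)$ on $\Riem^\gamma(M)$.

Consider the homotopy $(g,t)\mapsto e^{2t\varphi_g}g$, $t\in[0,1]$. It starts at
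the identity. By convexity of $C^\gamma(g)$ it stays in $\Riem^\gamma(M)$, and by
convexity of $C^0(g)$ it stays in $\Riem^0(M)$ when $g\in\Riem^0(M)$. Its final
map takes values in $\Riem^0(M)$, and is thus a homotopy inverse of the
inclusion.
\end{proof}

\section{Proof of Theorem \ref{A}(2)}\label{sec:A2}

Now $\kappa>0$ and $c>0$. We first study oscillating conformal factors and then
use them to contract $\Riem^\gamma(M)$.

\subsection{Oscillating conformal factors}
Substitute $w=e^{\kappa\varphi/(2\gamma)}z$ in \eqref{eq:form}. Completing the
square gives
\[
 \gamma|\dd w|_g^2-\kappa w\langle\dd w,\dd\varphi\rangle_g
 =e^{\kappa\varphi/\gamma}
 \Bigl(\gamma|\dd z|_g^2-\frac{\kappa^2}{4\gamma}\,z^2|\dd\varphi|_g^2\Bigr).
\]
Since $\frac{(n-2)\kappa}4-\frac{\kappa^2}{4\gamma}=c$, we obtain, for all
$\varphi,z\in C^\infty(M)$,
\begin{equation}\label{eq:square}
 E_{e^{2\varphi}g}\bigl(e^{-\frac{2(n-1)}{\gamma}\varphi}z\bigr)
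 =\int_M\Bigl(\gamma|\dd z|_g^2+c|\dd\varphi|_g^2\,z^2+\scal_gz^2\Bigr)
 e^{\kappa\varphi/\gamma}\dvol_g.
\end{equation}

Fix $f\in C^\infty(M)$ with $\dd f\ne0$ almost everywhere, for example a Morse
function, and put
\[
 \psi_s\coloneqq s^{-1/2}\sin(sf),\qquad s\ge1.
\]

\begin{proposition}\label{prop:key}
Let $h_j\to h$ in $\Riem(M)$, let $\tau_j\to\tau$ in $\mathbb R$, and let
$s_j\to\infty$. Suppose that
$e^{2\tau_j\psi_{s_j}}h_j\notin\Riem^\gamma(M)$ for all $j$. Then
$h\notin\Riem^\gamma(M)$ and $\tau=0$.
\end{proposition}

\begin{proof}
Integrals, and norms and operators without a subscript, refer to $h$. Put
$\varphi_j=\tau_j\psi_{s_j}$, and define the function $\theta_j$ by
$e^{\kappa\varphi_j/\gamma}\dvol_{h_j}=\theta_j\dvol_h$. By
\eqref{eq:criterion} and \eqref{eq:square}, there are $z_j\in C^\infty(M)$ with
$\int z_j^2=1$ and
\[
 \int\bigl(\gamma|\dd z_j|_{h_j}^2+c|\dd\varphi_j|_{h_j}^2z_j^2\bigr)\theta_j
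 \le-\int\theta_j\scal_{h_j}z_j^2.
\]
As $\varphi_j\to0$ uniformly and $h_j\to h$ smoothly, there are numbers
$\varepsilon_j\to0$ such that $|\theta_j\scal_{h_j}-\scal_h|\le\varepsilon_j$ on
$M$ and $\theta_j|\xi|_{h_j}^2\ge(1-\varepsilon_j)|\xi|^2$ for every covector
$\xi$. Because $c>0$, it follows for large $j$ that
\begin{equation}\label{eq:estimate}
 \gamma\int|\dd z_j|^2+c\int|\dd\varphi_j|^2z_j^2
 \le\frac{\varepsilon_j-\int\scal_hz_j^2}{1-\varepsilon_j}
 =-\int\scal_hz_j^2+o(1).
\end{equation}
Dropping the second term gives $\lambda_1(h)\le E_h(z_j)\le o(1)$. Hence
$h\notin\Riem^\gamma(M)$.

The right side of \eqref{eq:estimate} is bounded. So $(z_j)$ is bounded in
$H^1$, and $\int|\dd\varphi_j|^2z_j^2$ is bounded. Now
\[
 2|\dd\psi_s|^2=2s\cos^2(sf)\,|\dd f|^2
 =s|\dd f|^2+\tfrac12\bigl\langle\dd\sin(2sf),\dd f\bigr\rangle.
\]
Take $s=s_j$, multiply by $\tau_j^2z_j^2$, and integrate by parts:
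\begin{equation}\label{eq:average}
 s_j\tau_j^2\int|\dd f|^2z_j^2
 =2\int|\dd\varphi_j|^2z_j^2
 +\frac{\tau_j^2}2\int\sin(2s_jf)
 \bigl(z_j^2\Delta f+2z_j\langle\dd z_j,\dd f\rangle\bigr)=O(1).
\end{equation}
By Rellich's theorem, a subsequence of $(z_j)$ converges in $L^2$ to some $z$
with $\int z^2=1$. Dividing \eqref{eq:average} by $s_j$ and passing to the limit
gives $\tau^2\int|\dd f|^2z^2=0$. The integral is positive because $\dd f\ne0$
almost everywhere. Hence $\tau=0$.
\end{proof}

\subsection{The contraction}\label{sec:contraction}
Take any $h\in\Riem(M)$. Proposition~\ref{prop:key} with $h_j=h$ and $\tau_j=1$
shows that
\begin{equation}\label{eq:existence}
 e^{2\psi_s}h\in\Riem^\gamma(M)\quad\text{for all sufficiently large }s.
\end{equation}
We can therefore fix $g_0\in\Riem^\gamma(M)$. For $g\in\Riem^\gamma(M)$,
$t\in[0,1]$ and $s\ge1$, define
\[
 H_s(g,t)\coloneqq e^{2t(1-t)\psi_s}\bigl((1-t)g+tg_0\bigr)\in\Riem(M).
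\]
This is continuous in $(s,g,t)$, with $H_s(g,0)=g$ and $H_s(g,1)=g_0$. Let
\[
 C(g)\coloneqq\{r\ge1\mid H_s(g,t)\in\Riem^\gamma(M)
 \text{ for all }s\ge r\text{ and all }t\in[0,1]\}.
\]
This set is a half-line or empty, so it is convex.

We claim that the hypothesis of Lemma~\ref{lem:select} holds on
$X=\Riem^\gamma(M)$. If it fails at $g$, there are $g_j\to g$ with
$j\notin C(g_j)$. That is, $H_{s_j}(g_j,t_j)\notin\Riem^\gamma(M)$ for some
$s_j\ge j$ and $t_j\in[0,1]$. Pass to a subsequence with $t_j\to t$.
Proposition~\ref{prop:key}, applied to $h_j=(1-t_j)g_j+t_jg_0$ and
$\tau_j=t_j(1-t_j)$, yields
\[
 (1-t)g+tg_0\notin\Riem^\gamma(M)\qquad\text{and}\qquad t(1-t)=0.
\]
This is impossible, because $g$ and $g_0$ both lie in $\Riem^\gamma(M)$.

Lemma~\ref{lem:select} now provides a continuous function
$g\mapsto s(g)\in C(g)$. The homotopy $(g,t)\mapsto H_{s(g)}(g,t)$ contracts
$\Riem^\gamma(M)$ within itself to $g_0$, which proves Theorem~\ref{A}(2).\qed

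\section{Proof of Theorem \ref{B}}\label{sec:B}

Only the choice of $f$ has to change.

\begin{lemma}\label{lem:f}
Under the assumptions of Theorem~\ref{B}, there is an invariant
$f\in C^\infty(M)$ such that $\dd f\ne0$ almost everywhere, and such that $f$
and $\dd f$ vanish at every point of $\partial M$.
\end{lemma}

\begin{proof}
First, if $\rho$ is smooth and $\Delta_h\rho\ne0$ almost everywhere, then
$\dd\rho\ne0$ almost everywhere. Indeed, at an interior critical point with
$\Delta_h\rho\ne0$, some coordinate derivative $\partial_i\rho$ has nonzero
differential. The nearby critical points then lie in the smooth hypersurface
$\{\partial_i\rho=0\}$.

If $\partial M\ne\varnothing$, solve $\Delta_h\rho=-1$ with
$\rho|_{\partial M}=0$. The solution is invariant by uniqueness, and positive in
the interior by the maximum principle. Take $f=\rho^2$.

If $\partial M=\varnothing$, there are two distinct orbits. Average over
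$\Gamma$ a smooth function equal to $0$ on one and to $1$ on the other, and
subtract a regular value in $(0,1)$, which exists by Sard's theorem. The
resulting invariant function $\eta$ changes sign and is nonzero almost
everywhere. The integral $\int_M\eta e^{b\eta}\dvol_h$ tends to $\pm\infty$ as
$b\to\pm\infty$, so it vanishes for some $b$. Take for $f$ the solution of
$\Delta_hf=\eta e^{b\eta}$ with mean zero, which is invariant by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Define $\psi_s$ using the function $f$ of Lemma~\ref{lem:f}. Then $\psi_s$ is
invariant, and $\psi_s$, $\dd\psi_s$ and $\dd f$ vanish at every point of
$\partial M$. Proposition~\ref{prop:key} relies on two integrations by parts:
the one in Lemma~\ref{lem:conformal}, with $\varphi$ a multiple of $\psi_s$, and
the one in \eqref{eq:average}. Neither produces a boundary term, so the
proposition remains valid.

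The set $\mathcal K$ is convex and is preserved by multiplication with
$e^{2\tau\psi_s}$ for every $\tau\in\mathbb R$. Thus the metrics in
\eqref{eq:existence} lie in $\mathcal K\cap\Riem^\gamma(M)$, and they converge
uniformly to $h$. Choosing $g_0$ among them, the argument of
Section~\ref{sec:contraction} contracts $X=\mathcal K\cap\Riem^\gamma(M)$.

For the last assertion, the normal exponential map of any invariant metric gives
an equivariant collar $[0,\varepsilon)\times\partial M$, with first coordinate
$r$. For small $\varepsilon$, the tensor $\dd r^2+q-2rk$ is an invariant metric
on the collar, with boundary metric $q$ and second fundamental form $k$. Glue it
to an invariant metric on $M$ by a cutoff function of $r$ equal to $1$ near
$r=0$, and call the result $h$. Every metric in the corresponding set
$\mathcal K$ has boundary data $(q,k)$, since these depend only on the $1$-jet
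along $\partial M$.
\end{proof}

\end{document}
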